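\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\frob}{\mathrm{Frob}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Large simple Hecke modules at almost all levels]{Large simple rational Hecke modules for $\Gamma_0(N)$ at almost all levels via level raising}
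\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d_2(N)$ be the dimension of the largest simple Hecke submodule of $S_2(\Gamma_0(N);\QQ)$. The lower bounds known at a typical level, beginning with the work of Serre and of Lipnowski--Schaeffer, have order at most $\log N$. We prove that
\[d_2(N)\ge(\log N)^{(1/2-\epsilon)\log\log\log N}\]
for almost all $N$, given a zero-free half-plane for Dedekind zeta functions. Such a half-plane follows from the Generalized Riemann Hypothesis, and an unconditional proof has recently been announced.

If all simple Hecke modules of some prime level are small, then that level carries very many Galois representations over a small prime field. We show that raising the level of one of them produces a newform with a highly ramified Hecke field.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Simple Hecke modules at a typical level}

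Write $d_2(N)$ for the largest dimension of a simple submodule of $S_2(\Gamma_0(N);\QQ)$ under the Hecke operators prime to $N$. It is the largest degree of the Hecke field $K_f$ of a weight $2$ newform $f$ with trivial character and level dividing $N$. It is also the largest dimension of a $\QQ$-simple isogeny factor of $J_0(N)$. Conjectures of Maeda type predict that $d_2(N)\gg_\epsilon N^{1-\epsilon}$ for squarefree $N$.

Serre \cite{Se97} proved that $d_2(N)\to\infty$, and Royer \cite{Roy} and Murty--Sinha \cite{MS} made his argument effective. Lipnowski and Schaeffer \cite[Theorem 1.4]{LS} used congruences with dihedral forms of weight $1$ to bound $d_2(N)$ from below in terms of the class group of $\QQ(\sqrt{-N})$. They deduced $d_2(N)\ge\log_2\log_2(N/8)$ for primes $N\equiv7\bmod 8$. Under the Cohen--Lenstra heuristics they obtained $d_2(N)\gg\log N$ for a positive proportion of levels. Under Soundararajan's conjecture on class numbers they obtained a power of $N$ for $\gg X^{1-\epsilon}$ levels in $[X,2X]$.

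Bettin, Perret-Gentil and Radziwi\l\l\ \cite{BPR} later proved $d_2(N)\gg\log\log N/\log 2p$ for any prime $p\nmid N$. They also explained why their argument, which compares an eigenvalue with its norm, cannot pass $\log N$. Eisenstein congruences reach that order. They give $d_2(N)\gg\log\ell$ whenever $N$ has a prime factor congruent to $1$ modulo a prime $\ell\ge5$; see \cite{Ma,DJR,BM,KKMS}. Larger bounds come from cyclotomic subfields of $K_f$ when $N$ has a large powerful part \cite{Br}, but such levels are rare. We know of no earlier bound beyond the order $\log N$ on a set of levels of positive density, even under the Generalized Riemann Hypothesis (GRH).

\subsection{Main results and methods}

We use one analytic input that is not classical.

\begin{itemize}
\item[(Q)] There is a $\theta<1$ such that, for every number field $K$, the Dedekind zeta function $\zeta_K$ has no zero with real part greater than $\theta$.
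\end{itemize}

GRH is the case $\theta=\frac12$. Statement (Q) is contained in Theorem 17.1 of Liu's preprint \cite{Liu}, which extends the quasi-Riemann hypothesis of \cite{OAI} to all number fields. We have not checked these recent preprints, so we carry (Q) as a hypothesis. If one accepts \cite{Liu}, all the results below are unconditional.

\begin{thm}\label{main}
Assume {\rm(Q)}, and fix $0<\beta<1$ and $\delta>0$. With at most
\[O\bigl(X\exp(-\tfrac12(\log\log X)^2)\bigr)\]
exceptions, every integer $N\le X$ that has at least $\delta\log\log X$ distinct prime factors greater than $\exp((\log X)^\beta)$ satisfies
\[d_2(N)\ge(\log X)^{(\delta/2-o(1))\log\log\log X}\qquad(X\to\infty).\]
\end{thm}

The proof has three steps. Let $D$ be the desired bound and let $M,q_1,\dots,q_n$ be large prime factors of $N$. We may suppose that $d_2(M)<D$.

First, level $M$ then has $\gg M/D$ Galois orbits of newforms, and by (Q) each of their Hecke fields has many small primes of degree one. This gives a small prime $\ell$ and $\gg M/D$ different modular representations $\rb:G_\QQ\to\GL_2(\FF_\ell)$ of level $M$ (\S\ref{many}).

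Second, the lifts of one such $\rb$ that are new at $q_1,\dots,q_n$ satisfy $n$ power series equations in $n$ variables over $\ZZ_\ell$. If the Taylor coefficients of these equations take suitable values up to order $s+2$, every solution has ramification index at least $s^r$, where $r$ is about $n/2$ (\S\ref{detect}).

Third, for random $q_i$ those values occur with a tiny probability, but there are so many $\rb$ that they almost always occur for one of them (\S\ref{equi}). The difficulty is that the coefficients in which a prime interacts with itself are not governed by Chebotarev's theorem. We make no attempt to control them. We compensate for them using coefficients that involve only distinct primes, which we prove to be equidistributed whatever values the others take.

Level raising was used to produce large Hecke fields by Dieulefait, Jim\'enez Urroz and Ribet \cite{DJR}. Our auxiliary primes are those of Ramakrishna \cite{Ra}, and our use of global reciprocity for the linear terms follows Khare, Larsen and Ramakrishna \cite{KLR}. For the higher terms we use the box norm inequality from hypergraph theory \cite{Go}. Taking differences over product sets of primes is also central to Smith's work on $2^\infty$-class groups \cite{Sm}.

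\subsection{Bounds on $d_2(N)$ for almost all $N$}

\begin{cor}\label{almostall}
Assume {\rm(Q)}. For each $0<\epsilon<\frac12$ there is a $c>0$ such that:
\begin{itemize}
\item[a.] All but $O(X/(\log X)^{c})$ integers $N\le X$ satisfy
\[d_2(N)\ge(\log N)^{(1/2-\epsilon)\log\log\log N}.\]
\item[b.] All but $O(X/(\log X)^{1-\epsilon})$ integers $N\le X$ satisfy
\[d_2(N)\ge(\log N)^{c\log\log\log N}.\]
\end{itemize}
\end{cor}

\begin{proof}
Take $\beta=\epsilon/2$, and let $w(N)$ count the prime factors of $N$ greater than $\exp((\log X)^\beta)$. For $0<u<1$, the standard upper bound for sums of nonnegative multiplicative functions \cite[Chapter 0]{HT} gives
\[\sum_{N\le X}u^{w(N)}\ll X(\log X)^{(u-1)(1-\beta)}.\]
For $\delta<1-\beta$ put $u=\delta/(1-\beta)$. The number of $N\le X$ with $w(N)<\delta\log\log X$ is then
\[\ll X(\log X)^{-(1-\beta)(1-u+u\log u)}.\]
The quantity $1-u+u\log u$ is positive and tends to $1$ as $u\to0$. Apply Theorem \ref{main} with $\delta=1-\epsilon$ for (a.), and with $\delta$ small for (b.).
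\end{proof}

In particular $d_2(N)$ exceeds every fixed power of $\log N$ for almost all of the squarefree levels $N\equiv3\bmod4$ considered in \cite{LS}. This is still far from a power of $N$, and it says nothing about prime levels; see \S\ref{limits}.

\section{Many Galois representations from small Hecke modules}\label{many}

\subsection{Parameters}

In \S\S\ref{many}--\ref{equi} we assume (Q), fix $\beta$ and $\delta$, and take $X$ large. Implied constants and $o(1)$ terms depend only on $\beta,\delta,\theta$. Put
\begin{gather*}
t=\log\log X,\qquad y=\exp((\log X)^\beta),\qquad L=\exp(t^2),\\
s=\Bigl\lfloor\frac{t}{(\log t)^2}\Bigr\rfloor,\quad r=\Bigl\lfloor\frac{\delta t-s-2}{2}\Bigr\rfloor,\quad k=r+s+1,\quad n=k+r,\quad D=s^r.
\end{gather*}
Then $n+1\le\delta t$ and $\log D=(\delta/2+o(1))\,t\log t$, so $D$ is the bound in Theorem \ref{main}.

Call a quantity \emph{moderate} if it is at most $\exp((\log X)^{o(1)})$, and \emph{negligible} if its absolute value is at most $\exp(-(\log X)^{\beta-o(1)})$. A moderate multiple of a negligible quantity is negligible. Since $(3n)^{s+3}=(\log X)^{o(1)}$, the number $(2L)^{(3n)^{s+3}}$ is moderate, and a root of order at most $2^{s+3}$ of a negligible quantity is negligible.

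Let $\cP$ be the set of primes in $(y,X]$ and let $H=\sum_{q\in\cP}1/q=(1-\beta)t+o(1)$. A \emph{random prime} is one that equals $q\in\cP$ with probability $1/(Hq)$.

\subsection{Consequences of (Q)}

There is an $\eta>0$, depending only on $\theta$, with the following property. If $F/K$ is a Galois extension of number fields with group $G$, and $C\subset G$ is a conjugacy class, then for $x\ge2$
\begin{equation}\label{LO}
\sum_{\mathrm N\mathfrak p\le x,\ \frob_{\mathfrak p}\in C}\log\mathrm N\mathfrak p=\frac{|C|}{|G|}\,x+O\bigl(x^{1-\eta}\log|2\disc F|\bigr).
\end{equation}
The sum is over the primes of $K$ of residue degree one that are unramified in $F$. This follows from the explicit formula of Lagarias and Odlyzko \cite[Theorem 7.1]{LO}, truncated at height $x$, exactly as under GRH. The zeros that occur are zeros of $\zeta_F$, so their real parts lie in $[1-\theta,\theta]$. Terms involving $[F:\QQ]$ are absorbed by Minkowski's bound.

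\begin{lem}\label{cheb}
Let $F/\QQ$ be a Galois extension of moderate degree, unramified outside a set of at most $3n$ primes, all at most $X$. Let $\Theta$ be a class function on its Galois group with $|\Theta|\le1$. For a random prime $q$, the expectation of $\Theta(\frob_q)$ differs negligibly from the mean of $\Theta$. Any values of modulus at most $1$ may be assigned at the excluded primes.
\end{lem}

\begin{proof}
We have $\log|\disc F|\le[F:\QQ]\,(3n\log X+\log[F:\QQ])$ by \cite[Proposition 6]{Se81}, and this is moderate. Apply partial summation to \eqref{LO} for each conjugacy class. The total error is a moderate multiple of $y^{-\eta}$.
\end{proof}

\subsection{A large family of representations}

Let $M$ be prime and let $\TT$ be the full integral Hecke algebra of $S_2(\Gamma_0(M))$. Suppose that $\mm\subset\TT$ is maximal with residue field $\FF_\ell$, where $\ell\ge7$ and $\ell\ne M$. Suppose also that the associated $\rb:G_\QQ\to\GL_2(\FF_\ell)$ is surjective and ramified at $M$. Put $W=\mathrm{ad}^0\rb$; it is irreducible.

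For a finite set $\Sigma$ of primes other than $M$ and $\ell$, let $R_\Sigma$ be the universal ring for deformations of $\rb$ that have cyclotomic determinant, are finite flat at $\ell$, have inertia at $M$ of the form $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$, and are unramified outside $\Sigma\cup\{M,\ell\}$. We need three standard facts.

\begin{itemize}
\item[(D1)] $R_\emptyset\cong\TT_\mm$. This is the theorem of Wiles and Taylor--Wiles \cite[Theorem 3.42 and Proposition 4.7]{DDT}.
\item[(D2)] The tangent space of $R_\Sigma/\ell$ is a Selmer group $H^1_\Sigma(W)\subset H^1(\QQ,W)$. It is obtained from $H^1_\emptyset(W)$ by dropping the unramified condition at the primes of $\Sigma$ \cite[\S2.7]{DDT}.
\item[(D3)] $H^1_\emptyset(W)$ and its dual Selmer group in $H^1(\QQ,W(1))$ have the same order. Indeed, in the Greenberg--Wiles formula the factor at $\ell$ is $\ell$, the factor at infinity is $1/\ell$, and the others are $1$ \cite[\S\S2.3--2.4]{DDT}.
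\end{itemize}

\begin{prop}\label{family}
Let $M\in\cP$ satisfy $d_2(M)<D$. There are a prime $\ell\in(L,2L]$ and a set $\cF$ of $\gg M/D$ representations $\rho:G_\QQ\to\GL_2(\ZZ_\ell)$, attached to newforms in $S_2(\Gamma_0(M))$, such that:
\begin{itemize}
\item[a.] Each reduction $\rb$ is surjective, is ramified at $M$, and has $R_\emptyset=\ZZ_\ell$.
\item[b.] The modules $W_\rho$ and $W_\rho(1)$, for $\rho\in\cF$, are pairwise nonisomorphic.
\item[c.] For distinct $\rho,\rho'\in\cF$, the image of $G_{\QQ(\mu_{\ell^2})}$ under $(\rho,\rho')\bmod\ell^2$ is $\SL_2(\ZZ/\ell^2)^2$.
\end{itemize}
\end{prop}

\begin{proof}
The ring $\TT$ has rank $g\asymp M$ and is an order in a product of at least $g/D$ fields $K_f$. By Sturm's bound $T_1,\dots,T_M$ span $\TT\otimes\QQ$, and their eigenvalues have modulus at most $2M$. Hadamard's inequality gives
\[\log|\disc\TT|\ll g\log X,\qquad\log|\disc K_f|\ll D\log X=L^{o(1)}.\]
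By \eqref{LO} with $F=K=K_f$, each factor $K_f$ has $\gg L/\log L$ primes $\lambda$ of residue degree one with norm in $(L,2L]$. So there are $\gg gL/(D\log L)$ pairs consisting of a factor and such a prime. Each pair lies over a maximal ideal $\mm$ of $\TT$ with prime residue field $\FF_\ell$.

Suppose that $\TT_\mm$ has rank $a\ge2$ over $\ZZ_\ell$. At most $a$ pairs lie over $\mm$. Also $\ell^{a-1}$ divides $\disc\TT_\mm$, because the maximal ideal of $\TT_\mm/\ell$ lies in the kernel of the trace form. Such ideals therefore account for at most $2\log|\disc\TT|/\log L\ll g\log X/\log L$ pairs, which is a vanishing proportion. Hence for some $\ell\in(L,2L]$ there are $\gg g/D$ maximal ideals with $\TT_\mm=\ZZ_\ell$.

At most one of these is Eisenstein, and for the others $\rb$ is irreducible \cite[II.14]{Ma}. It is then ramified at $M$, since otherwise it would arise from level $1$ and weight $2$ by \cite[Theorem 1.1]{Ri}. Its image is irreducible and contains an element of order $\ell$, so it contains $\SL_2(\FF_\ell)$. The determinant is surjective, so (a.) follows from (D1). In particular different ideals give different $\rb$.

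All automorphisms of $\mathrm{PGL}_2(\FF_\ell)$ are inner. So if two of the projective representations have the same kernel, the two $\rb$ differ by a character of order at most $2$ unramified outside $M\ell\infty$. There are four such characters. Keeping at least a quarter of the ideals, we may assume that the projective kernels are distinct. These are the kernels of the $W_\rho$. Moreover $\det W_\rho$ is trivial and $\det W_\rho(1)$ is not. This proves (b.).

No proper subgroup of $\SL_2(\ZZ/\ell^2)$ maps onto $\PSL_2(\FF_\ell)$ \cite[IV.3.4]{Se68}. Thus the image in (c.) surjects onto both factors, and every proper normal subgroup of a factor has trivial image in $\PSL_2(\FF_\ell)$. If (c.) failed, Goursat's lemma would make the image in $\PSL_2(\FF_\ell)^2$ the graph of an automorphism. The group $G_\QQ$ normalizes this graph. An element in one projective kernel would therefore centralize $\PSL_2(\FF_\ell)$ in the other factor, and so lie in the other kernel. This is a contradiction.
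\end{proof}

Until the end of the proof of Theorem \ref{main}, we fix $M$, $\ell$ and $\cF$ as in Proposition \ref{family}.

\section{Detecting large simple Hecke modules via level raising}\label{detect}

\subsection{The level-raising equations}\label{equations}

Fix $\rho\in\cF$, and let
\[\Sigma=\Sigma_\rho=\{\,q\in\cP:\ q\ne M,\ q\not\equiv\pm1\bmod\ell,\ \tr\rb(\frob_q)=q+1\,\}.\]
Write $R=R_\Sigma$, with maximal ideal $\mm_R$ and universal deformation $\rho^u$. For each $q\in\Sigma$ choose, in a decomposition group, a Frobenius element $\sigma_q$ and an element $\tau_q$ generating the maximal pro-$\ell$ quotient of inertia. Set
\[\phi_q=\tr\rho^u(\sigma_q)-q-1\in\mm_R.\]

The eigenvalues $q$ and $1$ of $\rb(\sigma_q)$ are distinct. So in a suitable basis
\begin{equation}\label{local}
\rho^u(\sigma_q)=\begin{pmatrix}q\alpha_q^{-1}&0\\0&\alpha_q\end{pmatrix},\qquad
\rho^u(\tau_q)=\begin{pmatrix}1&z_q\\0&1\end{pmatrix},\qquad(\alpha_q-1)z_q=0,
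\end{equation}
with $\alpha_q-1,z_q\in\mm_R$. To check the last two equations, write $\sigma,\tau$ for the two matrices. By Cayley--Hamilton, $\sigma\tau\sigma^{-1}=\tau^q=a\tau+b$ for scalars $a,b$ with $a\equiv q\bmod\mm_R$. Since $q^2\not\equiv1$, the lower left entry of $\tau$ vanishes and its diagonal entries are equal. They equal $1$ because $\det\tau=1$. The upper right entry of the relation gives the last equation.

By \eqref{local}, $R/(z_q:q\in\Sigma)=R_\emptyset=\ZZ_\ell$. So the $z_q$ topologically generate $R$ over $\ZZ_\ell$. We are free to multiply each $z_q$ by a unit.

\begin{lem}\label{linear}
The $z_q$ form a basis of $\mm_R/(\ell,\mm_R^2)$. Let $h_q\in H^1_\Sigma(W)$ be the dual basis. The coefficient of $z_p$ in the image of $\phi_q$ is
\[c(q,p)=\tr\bigl(h_p(\sigma_q)\rb(\sigma_q)\bigr).\]
For each $p\in\Sigma$ there is a class $h_p^*\in H^1(\QQ,W(1))$, ramified at $p$ and unramified outside $\{M,\ell,p\}$, such that
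\[c(p,q)=-\langle h_q,h_p^*\rangle_q\qquad(q\in\Sigma,\ q\ne p).\]
Here $\langle\ ,\ \rangle_q$ is the local Tate pairing. The class $h_p^*$ does not depend on how the $z_q$ are scaled.
\end{lem}

\begin{proof}
At $q\in\Sigma$, Frobenius has eigenvalues $q,1,q^{-1}$ on $W$ and $q^2,q,1$ on $W(1)$. For both modules the unramified local cohomology $H^1_{\mathrm{ur}}$ is therefore a line. By local duality so is $H^1/H^1_{\mathrm{ur}}$.

The group $H^1_\emptyset(W)$ and its dual Selmer group vanish, by (D2) and (D3). Poitou--Tate duality then identifies $H^1_\Sigma(W)$ with $\bigoplus_{q\in\Sigma}H^1(\QQ_q,W)/H^1_{\mathrm{ur}}$, which has dimension $|\Sigma|$. So the $z_q$ form a basis, and $q$ is the only prime of $\Sigma$ at which $h_q$ ramifies. A class $h$ corresponds to the deformation $(1+\varepsilon h)\rb$ over the dual numbers, which gives the formula for $c(q,p)$.

The functional $h\mapsto\tr(h(\sigma_p)\rb(\sigma_p))$ on $H^1_{\mathrm{ur}}(\QQ_p,W)$ is nonzero, since it takes the value $p-1$ when $h(\sigma_p)=\mathrm{diag}(1,-1)$. It is thus given by pairing with a nonzero element of $H^1(\QQ_p,W(1))/H^1_{\mathrm{ur}}$. As $H^1_\emptyset(W)=0$, Poitou--Tate duality lifts this element to a global class $h_p^*$ that satisfies the dual local conditions of $H^1_\emptyset(W)$ away from $p$. The local pairings of $h_q$ with $h_p^*$ vanish away from $p$ and $q$, and their sum is zero.
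\end{proof}

We now make two \emph{auxiliary random choices}. First, multiply each $z_q$ by an independent, uniformly chosen root of unity $u_q\in\ZZ_\ell^\times$. Let
\[P=\FF_\ell[Z_q:q\in\Sigma]/(Z_q:q\in\Sigma)^{s+3},\qquad A=R/(\ell,\mm_R^{s+3}).\]
Sending $Z_q$ to the rescaled $z_q$ gives a surjection $P\to A$. Second, choose a preimage $\Phi_q\in P$ of each $\phi_q$, uniformly and independently. It has no constant term.

Given $q_1,\dots,q_n\in\Sigma$, define polynomials $\Phi_1,\dots,\Phi_n\in\FF_\ell[Z_1,\dots,Z_n]$ of degree at most $s+2$ as follows. The coefficient of $\prod_jZ_j^{a_j}$ in $\Phi_i$ is the coefficient of $\prod_jZ_{q_j}^{a_j}$ in $\Phi_{q_i}$. For distinct $q_j$, this just means setting the other variables to zero.

We call $\{i\}\cup\{j:a_j>0\}$ the \emph{support} of this coefficient. Once the auxiliary choices are made, a coefficient depends only on the primes indexed by its support. We define it to be $0$ if one of those primes lies outside $\Sigma$.

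\subsection{A criterion for large ramification}

Since $\ell>k$, a Vandermonde matrix provides linear forms $v_1,\dots,v_k$ in $Y_1,\dots,Y_r$ over $\FF_\ell$, any $r$ of which are independent. We may take $v_j=Y_j$ for $j\le r$. Put
\[V=\{\,(v_1(Y),\dots,v_k(Y),0,\dots,0):Y\in\FF_\ell^r\,\}\subset\FF_\ell^n.\]

Suppose that the linear parts of $\Phi_1,\dots,\Phi_k$ have common kernel $V$. By the implicit function theorem, the equations $\Phi_1=\dots=\Phi_k=0$ have a unique power series solution $Z=\xi(Y)$ with $\xi(0)=0$ and $\xi_j=Y_j$ for $j\le r$. The linear part of $\xi_j$ is $v_j$ for $j\le k$, and is zero for $j>k$.

\begin{defn}\label{special}
The tuple $(\Phi_1,\dots,\Phi_n)$ is \emph{special} if the linear parts of $\Phi_1,\dots,\Phi_k$ have common kernel $V$, and if $\Phi_{k+j}(\xi(Y))\equiv G_j\bmod(Y)^{s+3}$ for $1\le j\le r$, where
\[G_1=Y_2^s-Y_1^{s+1},\qquad G_j=Y_{j+1}^s-Y_1^{s-1}Y_j\quad(2\le j\le r-1),\qquad G_r=Y_1^{s+2}.\]
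\end{defn}

\begin{prop}\label{criterion}
Let $q_1,\dots,q_n$ be distinct primes such that, for every $i$,
\begin{equation}\label{C0}
q_i\in\Sigma_\rho\quad\text{and}\quad\tr\rho(\frob_{q_i})-q_i-1\equiv\begin{cases}0&\text{if }i<n\\ \ell&\text{if }i=n\end{cases}\pmod{\ell^2}.
\end{equation}
If $(\Phi_1,\dots,\Phi_n)$ is special for some auxiliary choices, then $d_2(Mq_1\cdots q_n)\ge D$.
\end{prop}

\begin{proof}
We use the level-raising theorem of Diamond and Taylor \cite[Theorem A]{DT}. Since $\rb$ is irreducible, $\ell\ge5$, and $\tr\rb(\frob_{q_i})=q_i+1$, it shows that $\rb$ arises from a weight $2$ newform $f$ on $\Gamma_0(Mq_1\cdots q_n)$, at some prime $\lambda\mid\ell$ of $K_f$. Let $\mathcal O$ be the ring of integers of $K_{f,\lambda}$.

The $\lambda$-adic representation of $f$ defines a local homomorphism $R\to\mathcal O$. It kills $z_q$ for $q\notin\{q_1,\dots,q_n\}$. It does not kill $z_{q_i}$, because the representation is ramified at $q_i$. By \eqref{local} it sends $\alpha_{q_i}$ to $1$, and so it kills $\phi_{q_i}$.

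Choose an element of $\ZZ_\ell[[Z_q:q\in\Sigma]]$ that maps both to $\phi_{q_i}\in R$ and to $\Phi_{q_i}\in P$. This is possible because the kernel of $P\to A$ is the image of the kernel of the map to $R$. Setting the other variables to zero gives $\widetilde\Phi_i\in\ZZ_\ell[[Z_1,\dots,Z_n]]$. The images of $z_{q_1},\dots,z_{q_n}$ in $\mathcal O$ form a common zero of the $\widetilde\Phi_i$. The constant term of $\widetilde\Phi_i$ is $\tr\rho(\frob_{q_i})-q_i-1$.

Solve the first $k$ equations over $\ZZ_\ell$ as $Z=\widetilde\xi(Y)$, with $Y=(Z_1,\dots,Z_r)$. By \eqref{C0} the origin solves them modulo $\ell^2$, so $\widetilde\xi(0)\equiv0\bmod\ell^2$. The series $F_j=\widetilde\Phi_{k+j}(\widetilde\xi)$ therefore satisfy
\[F_j\equiv G_j\bmod(\ell,(Y)^{s+3}),\qquad F_r(0)\equiv\ell\bmod\ell^2.\]
They have a common zero $(y_1,\dots,y_r)$ with entries in the maximal ideal of $\mathcal O$.

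Normalize the valuation by $\mathrm{val}(\ell)=s+2$. Put $w_j=\mathrm{val}(y_j)$ and $\mu=\min_jw_j>0$. The equation $F_r=0$ reads
\begin{equation}\label{last}
\ell\cdot(\text{unit})+y_1^{s+2}+(\text{terms of valuation at least }(s+3)\mu)=0.
\end{equation}
Hence $\mu\le1$. It follows that each $G_j(y_1,\dots,y_r)$ has valuation at least $(s+2)\mu$. Applied to $G_1,G_2,\dots$ in turn, this gives $w_2>\mu$, $w_3>\mu$, and so on. Thus $w_1=\mu$, and \eqref{last} forces $\mu=1$.

The same equations now give $sw_2=s+1$ and, inductively, $sw_{j+1}=s-1+w_j$, because each right side is less than $s+2$. Therefore $w_j=1+s^{1-j}$ for $j\ge2$. The element $y_r/y_1\in K_{f,\lambda}$ has valuation $s^{1-r}$. So the ramification index of $\lambda$ is at least $(s+2)s^{r-1}>D$.
\end{proof}

\subsection{Making a tuple special}

Only some of the coefficients can be controlled. We now show that these are enough.

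\begin{defn}\label{free}
The \emph{free coefficients of degree $1$} are those of $Z_j$ in $\Phi_i$ with $j\ne i$. The \emph{data of degree $1$} are the coefficients of $Z_i$ in $\Phi_i$.

For $2\le m\le s+2$, the \emph{free coefficients of degree $m$} are those of $\prod_{j\in S}Z_j$ in $\Phi_i$, where $i>k$ and $S\subset\{1,\dots,k\}$ has $m$ elements. The \emph{data of degree $m$} are all coefficients of degree less than $m$, together with the coefficients of degree $m$ that are not free and belong to monomials in $Z_1,\dots,Z_k$ alone.
\end{defn}

There are $b_1=n(n-1)$ free coefficients of degree $1$, and $b_m=r\binom km$ of degree $m\ge2$. The following property is immediate from the definition.

\begin{itemize}
\item[($*$)] The support of a free coefficient of degree $m$ has $m+1$ elements. It is not contained in the support of any of the data of degree $m$.
\end{itemize}

\begin{lem}\label{rules}
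For $1\le m\le s+2$ there is a rule that prescribes the free coefficients of degree $m$ as a function of the data of degree $m$, such that every tuple obeying all the rules is special.
\end{lem}

\begin{proof}
Let $m=1$. The space $V^\perp$ of linear forms vanishing on $V$ has dimension $k$. A nonzero vector of $V$ has at least $k-r+1\ge3$ nonzero coordinates. So any two coefficients of an element of $V^\perp$ can be assigned arbitrarily. For $i\le k$, let $H_i\subset V^\perp$ be the affine hyperplane on which the coefficient of $Z_i$ has the value given by the data.

Choose $\Lambda_1\in H_1$ with nonzero coefficient of $Z_k$. For $2\le i\le k$ choose $\Lambda_i\in H_i$ outside the span of its predecessors. For $i<k$ this is possible by dimension. For $i=k$ it could fail only if $H_k$ were equal to that span. But then $H_k$ would contain both $0$ and $\Lambda_1$, whose coefficients of $Z_k$ differ.

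We prescribe that $\Phi_i$ has linear part $\Lambda_i$ for $i\le k$, and that its free linear coefficients vanish for $i>k$. The kernel condition of Definition \ref{special} then holds, and $\Phi_{k+j}(\xi)$ has no linear part, as required.

Now let $m\ge2$, and suppose that the first rule is obeyed (otherwise prescribe anything). A monomial of degree $m$ that involves some $Z_i$ with $i>k$ vanishes to order at least $m+1$ on $\xi$. Solving for $\xi$ degree by degree, we see that its terms of degree at most $m$ are determined by the data of degree $m$. For $i>k$, the degree $m$ part of $\Phi_i(\xi)$ is therefore
\[\sum_Sc_{i,S}\prod_{j\in S}v_j+(\text{a form determined by the data of degree }m),\]
where the $c_{i,S}$ are the free coefficients.

It remains to see that the products $\prod_{j\in S}v_j$ span all forms of degree $m$, for then this expression can be made equal to the degree $m$ part of $G_{i-k}$. This follows by induction on $m$. Indeed, if $|S'|=m-1\le s+1=k-r$, then the $v_j$ with $j\notin S'$ span all linear forms.
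\end{proof}

\section{Equidistribution of the level-raising equations}\label{equi}

Let $q_1,\dots,q_n$ be independent random primes. Make the auxiliary choices of \S\ref{equations} for every $\rho\in\cF$, independently of each other and of the $q_i$. We say that $\rho$ \emph{succeeds} if \eqref{C0} holds and its tuple obeys all the rules of Lemma \ref{rules}.

We will compute the first two moments of the number of successes. So let $\cG\subset\cF$ have one or two elements, and put
\[\Sigma_\cG=\bigcap_{\rho\in\cG}\Sigma_\rho,\qquad G_0=\bigcap_{\rho\in\cG}\ker\rb.\]
Fix a nontrivial additive character $\psi$ of $\FF_\ell$. Objects attached to $\rho$ carry an index $\rho$ when necessary.

\subsection{Cancellation in the free coefficients}

\begin{lem}\label{traces}
Let $U\subset\Sigma_\cG$. For $\rho\in\cG$ let $B_\rho=A_\rho/(z_q:q\notin U)$, with maximal ideal $\mathfrak n_\rho$, and let $\rho_U$ be the resulting representation over $B_\rho$. Suppose that $\gamma\in G_\QQ$ is such that each $\rb(\gamma)$ has two distinct eigenvalues in $\FF_\ell$. As $g$ runs over $G_0$, the tuple
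\[\bigl(\tr\rho_U(g\gamma)-\tr\rb(\gamma)\bigr)_{\rho\in\cG}\]
is uniformly distributed on $\prod_\rho\mathfrak n_\rho$.
\end{lem}

\begin{proof}
Let $\Gamma_\rho$ be the kernel of $\SL_2(B_\rho)\to\SL_2(\FF_\ell)$. It is an $\ell$-group. Since $\mathfrak{sl}_2(\FF_\ell)$ is perfect, its abelianization is $W_\rho\otimes\mathfrak n_\rho/\mathfrak n_\rho^2$.

The image of $G_0$ in the sum of these abelianizations is a $G_\QQ$-submodule. By Proposition \ref{family}(b.), it is the sum of its projections. For $p\in U$, the element $\tau_p\in G_0$ projects to $e\otimes z_p$ for some nonzero $e\in W_\rho$, by \eqref{local}. So the projection contains $W_\rho\otimes z_p$. These $z_p$ span $\mathfrak n_\rho/\mathfrak n_\rho^2$. Hence $G_0$ surjects onto the abelianization of the $\ell$-group $\prod_\rho\Gamma_\rho$, and so onto the group itself.

Now choose a basis in which $\rho_U(\gamma)=\mathrm{diag}(a,b)$. An element of $\Gamma_\rho$ is specified by its upper left entry $w\in1+\mathfrak n_\rho$ and its off-diagonal entries $x,x'\in\mathfrak n_\rho$. The trace in question is $aw+b(1+xx')/w$. Since $a-b$ is a unit, for fixed $x,x'$ this is injective in $w$. It is therefore a bijection onto $a+b+\mathfrak n_\rho$.
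\end{proof}

\begin{lem}\label{box}
Let $1\le m\le s+2$, and let $T$ be the support of a free coefficient of degree $m$. Take a nontrivial $\FF_\ell$-linear combination $c$ of the free coefficients of degree $m$ with support $T$, for the various $\rho\in\cG$. Put $\Psi=\psi(c)$ if $q_j\in\Sigma_\cG$ for all $j\in T$, and $\Psi=0$ otherwise.

For $j\in T$, let $f_j$ be a function of the primes and the auxiliary choices that does not depend on $q_j$, with $|f_j|\le1$. Then $\EE[\Psi\prod_{j\in T}f_j]$ is negligible.
\end{lem}

\begin{proof}
Write $T=S\cup\{i\}$, where $i$ is the largest element of $T$ and $|S|=m$. For $j\in S$ take two independent random primes $q_j^0,q_j^1$, and let $U$ be the set of all these primes. Put
\[\Delta(q)=\prod_{\omega\in\{0,1\}^S}\mathcal C^{|\omega|}\,\Psi\bigl((q_j^{\omega_j})_{j\in S},\,q\bigr),\]
where $\mathcal C$ is complex conjugation and $q$ takes the place of $q_i$. Applying the Cauchy--Schwarz inequality once for each $j\in T$ removes the $f_j$, and gives the box norm inequality
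\begin{equation}\label{CS}
\Bigl|\EE\Bigl[\Psi\prod_{j\in T}f_j\Bigr]\Bigr|^{2^{m+1}}\le\EE_U\,\EE_{\mathrm{aux}}\,\bigl|\EE_q\Delta(q)\bigr|^2.
\end{equation}
It is enough to show that the right side is negligible. A coincidence among the $2m$ primes has probability $O(n^2/y)$, and $\Delta=0$ unless $U\subset\Sigma_\cG$. So we fix $2m$ distinct primes in $\Sigma_\cG$.

If $m\ge2$, condition on all the scalars $u_p$. If $m=1$, condition on the $u_p$ with $p\in U$. In the first case $\Delta(q)$ depends only on the choices of $\Phi_q$. In the second it depends only on the choices of $u_q$, by Lemma \ref{linear}. In both cases the variables $\Delta(q)$, for $q\notin U$, are conditionally independent. Let $\Theta(q)$ be the conditional mean of $\Delta(q)$. The conditional mean of $|\EE_q\Delta(q)|^2$ is then
\[|\EE_q\Theta(q)|^2+O(n/y).\]

We claim that, for $q\notin U\cup\{M\}$, $\Theta(q)$ is the value at $\frob_q$ of a class function of mean zero, for an extension of moderate degree unramified outside $U\cup\{M,\ell\}$. Lemma \ref{cheb} will then finish the proof. Note that the condition $q\in\Sigma_\cG$ depends only on the class of $\frob_q$ in $G_\QQ/G_0$.

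\emph{The case $m\ge2$.} For $q\in\Sigma_\cG$ we have
\[\Delta(q)=\prod_{\rho\in\cG}\psi\bigl(\lambda_\rho(\Phi_{\rho,q})\bigr).\]
Here $\lambda_\rho$ is a linear functional on $P_\rho$. It is a scalar multiple of the alternating sum of the coefficients of $2^m$ different monomials in the $Z_p$, $p\in U$. At least one $\lambda_\rho$ is nonzero.

If some $\lambda_\rho$ is nonzero on the kernel of $P_\rho\to A_\rho$, then $\Theta=0$. Otherwise every $\lambda_\rho$ factors through $B_\rho$, and one of them is nonzero on $\mathfrak n_\rho$. In that case
\[\Theta(q)=\prod_{\rho\in\cG}\psi\Bigl(\lambda_\rho\bigl(\tr\rho_U(\frob_q)-\tr\rb(\frob_q)\bigr)\Bigr)\qquad(q\in\Sigma_\cG\setminus U).\]
By Lemma \ref{traces}, the corresponding class function has mean zero on each coset of $G_0$. The $\rho_U$ are unramified outside $U\cup\{M,\ell\}$. They cut out a field of moderate degree, because $\dim_{\FF_\ell}B_\rho\le(2m+1)^{s+2}$.

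\emph{The case $m=1$.} Write $U=\{p,p'\}$. For each $\rho$ put $h_\rho=h_p-h_{p'}$ and $h_\rho^*=h_p^*-h_{p'}^*$. By Lemma \ref{linear}, for $q\in\Sigma_\cG\setminus U$,
\[\Delta(q)=\prod_{\rho\in\cG}\psi\Bigl(a_\rho\tr\bigl(h_\rho(\sigma_q)\rb(\sigma_q)\bigr)\Bigr)\,\psi\bigl(a'_\rho\langle h_{\rho,q},h_\rho^*\rangle_q\bigr),\]
with scalars $a_\rho,a'_\rho$ that are not all zero.

At $q$ the class $h_{\rho,q}$ is ramified and $h_\rho^*$ is unramified. So their pairing vanishes exactly when $h_\rho^*(\sigma_q)$ lies in the plane $(\sigma_q-1)W_\rho(1)$. The pairing is proportional to $u_{\rho,q}^{-1}$. Hence, if $a'_\rho\ne0$, averaging over $u_{\rho,q}$ replaces the second factor by $1$ when $h_\rho^*(\sigma_q)$ lies in this plane, and by $-1/(\ell-1)$ when it does not.

Thus $\Theta$ comes from a class function for the field cut out by the $\rb$, $h_\rho$ and $h_\rho^*$. This field has degree at most $\ell^{20}$ and is unramified outside $U\cup\{M,\ell\}$. The classes $h_\rho$ and $h_\rho^*$ are ramified at $p$, so they restrict to nonzero homomorphisms on $G_0$. By Proposition \ref{family}(b.), they jointly map $G_0$ onto $\bigoplus_\rho(W_\rho\oplus W_\rho(1))$. Their values on each coset of $G_0$ are therefore independent and uniform. On a coset that satisfies the conditions defining $\Sigma_\cG$, a first factor with $a_\rho\ne0$ has mean zero. An averaged second factor with $a'_\rho\ne0$ has mean
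\[\frac1\ell-\Bigl(1-\frac1\ell\Bigr)\frac1{\ell-1}=0.\]
On the other cosets the class function vanishes. This proves the claim.
\end{proof}

\subsection{The probability of success}

Put
\[\kappa=\Bigl(1-\frac2{\ell-1}\Bigr)^n,\qquad\varpi=\bigl(\ell(\ell-1)\bigr)^{-n}\,\ell^{-(b_1+\dots+b_{s+2})}.\]
Then $\kappa=1-O(n/L)$, and $1/\varpi$ is moderate.

\begin{prop}\label{probability}
The probability that every $\rho\in\cG$ succeeds differs negligibly from $\kappa\varpi^{|\cG|}$.
\end{prop}

\begin{proof}
Let $\mathcal E_m$ be the event that \eqref{C0} and the rules of degree at most $m$ hold for every $\rho\in\cG$.

Fix a unit $a$ modulo $\ell^2$ with $a\not\equiv\pm1\bmod\ell$. Of the $\ell^3-\ell$ matrices over $\FF_\ell$ with determinant $a$, exactly $\ell^2+\ell$ have trace $a+1$. Among the lifts of such a matrix modulo $\ell^2$ with determinant $a$, the $\ell$ possible traces are equally frequent, by the calculation that ends the proof of Lemma \ref{traces}. Proposition \ref{family}(c.) and Lemma \ref{cheb} now give
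\[\PP(\mathcal E_0)=\kappa\,\bigl(\ell(\ell-1)\bigr)^{-n|\cG|}+\text{negligible}.\]

Let $m\ge1$. Let $\mathcal D$ record, for every $\rho\in\cG$, the data of degree $m$ and the set of $i$ for which \eqref{C0} holds. It takes a moderate number of values, and it determines whether $\mathcal E_{m-1}$ occurs. Fix a value $\mathcal D_0$ for which $\mathcal E_{m-1}$ occurs. When $\mathcal D=\mathcal D_0$, the event $\mathcal E_m$ says that the $|\cG|b_m$ free coefficients of degree $m$ take one specified value. Expand this condition in additive characters.

The trivial character contributes $\ell^{-|\cG|b_m}\PP(\mathcal D=\mathcal D_0)$. For any other character, choose the support $T$ of a free coefficient that occurs in it. Collect the free coefficients with support $T$ into a function $\Psi$ as in Lemma \ref{box}; the condition $q_j\in\Sigma_\cG$ is implied by $\mathcal D=\mathcal D_0$. Every other free coefficient of degree $m$ is independent of some $q_j$ with $j\in T$. By ($*$), the indicator of $\mathcal D=\mathcal D_0$ is also a product of functions with this property. Lemma \ref{box} shows that the character contributes negligibly.

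Summing over $\mathcal D_0$ gives $\PP(\mathcal E_m)=\ell^{-|\cG|b_m}\PP(\mathcal E_{m-1})+\text{negligible}$. Apply this for $m=1,\dots,s+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu$ be the number of $\rho\in\cF$ that succeed. Since $|\cF|\gg y/D$, the quantity $1/(|\cF|\varpi)$ is negligible. By Proposition \ref{probability},
\[\EE\nu=\kappa|\cF|\varpi\,(1+\text{negligible}),\qquad\EE\nu^2=\kappa|\cF|^2\varpi^2\,(1+\text{negligible}).\]
Hence
\[\PP(\nu>0)\ge\frac{(\EE\nu)^2}{\EE\nu^2}\ge1-O(n/L).\]
If $\nu>0$ and the $q_i$ are distinct, Proposition \ref{criterion} applies. Therefore
\begin{equation}\label{bad}
\PP\bigl(q_1,\dots,q_n\text{ are distinct and }d_2(Mq_1\cdots q_n)<D\bigr)\ll n/L.
\end{equation}
We have proved this for $M\in\cP$ with $d_2(M)<D$. If $d_2(M)\ge D$, the event is empty. So \eqref{bad} holds for every $M\in\cP$.

Suppose that $N\le X$ has at least $\delta t\ge n+1$ prime factors in $\cP$, and that $d_2(N)<D$. Then $N$ is a multiple of a product $Mq_1\cdots q_n$ of distinct primes of $\cP$ with $d_2(Mq_1\cdots q_n)<D$. By \eqref{bad}, the number of such $N$ is at most
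\[\sum\frac X{Mq_1\cdots q_n}\ll\frac{XH^{n+1}n}{L}=X\exp\bigl(-t^2+O(t\log t)\bigr).\qedhere\]
\end{proof}

\section{Remarks on odd weights and on prime levels}

\subsection{The spaces of odd weight}

Theorem 1.4 of \cite{LS} also treats odd primes $p$. It bounds the largest dimension $d_p(N)$ of a simple Hecke submodule of $S_p(N,\varepsilon_N;\QQ)$, where $\varepsilon_N$ is the quadratic character of conductor $N$. We have concentrated on $p=2$ because those spaces contain CM forms, which give stronger bounds directly. The following argument is of a classical kind (compare \cite{Roh}) and does not use (Q).

\begin{prop}
Let $N>3$ be squarefree with $N\equiv3\bmod4$, let $p$ be an odd prime, and let $C$ be the odd part of the class group of $K=\QQ(\sqrt{-N})$. Then $d_p(N)\ge|C|/|C[p-1]|$.
\end{prop}

\begin{proof}
Extend $(\alpha)\mapsto\alpha^{p-1}$ to a Hecke character $\chi$ of conductor $1$. Its conjugates over $K$ give distinct conjugate newforms in $S_p(N,\varepsilon_N)$. Let $h$ be the class number and put $K'=K(\mu_h)$. The map $\sigma\mapsto(\sigma\chi/\chi)|_C$ is a homomorphism from $G_{K'}$ to the dual of $C$. It suffices to show that the annihilator of its image lies in $C[p-1]$.

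Let the class of $\mathfrak a$ lie in this annihilator, so that $\chi(\mathfrak a)\in K'$. Let $e$ be its order, and write $\mathfrak a^e=(\alpha)$. The polynomial $x^e-\alpha^{p-1}$ splits in the abelian extension $K'/K$, and $K$ contains no nontrivial $e$th root of unity. By Schinzel's theorem on abelian binomials \cite[Theorem 2]{Sc}, $\alpha^{p-1}$ is an $e$th power in $K$. So $\mathfrak a^{p-1}$ is principal.
\end{proof}

For example, if $N$ is prime and $p$ is $3$, $5$ or $17$, Siegel's theorem gives $d_p(N)\gg_\epsilon N^{1/2-\epsilon}$.

\subsection{What remains open}\label{limits}

One would most like to have $d_2(N)\ge N^c$ for all large $N$, and above all for primes. We do not prove this. Our construction obtains its variables from the prime factors of the level, so it gives nothing at prime levels. There the order $\log\log N$ of \cite{LS,BPR} remains, to our knowledge, the best that holds without exception. The proof is also a dichotomy: it finds a large Hecke field at one of the levels $M$ and $Mq_1\cdots q_n$, without saying which. It therefore bounds the largest simple factor of $J_0(N)$, as \cite{LS} does, and not that of the new part alone.

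\begin{thebibliography}{KKMS}

\bibitem[BPR]{BPR} S. Bettin, C. Perret-Gentil and M. Radziwi\l\l, \emph{A note on the dimension of the largest simple Hecke submodule}, arXiv:1810.02006.

\bibitem[BM]{BM} N. Billerey and R. Menares, \emph{On the modularity of reducible mod $l$ Galois representations}, Math. Res. Lett. 23 (2016).

\bibitem[Br]{Br} A. Brumer, \emph{The rank of $J_0(N)$}, Ast\'erisque 228 (1995).

\bibitem[DDT]{DDT} H. Darmon, F. Diamond and R. Taylor, \emph{Fermat's Last Theorem}, Current Developments in Mathematics 1995, International Press.

\bibitem[DT]{DT} F. Diamond and R. Taylor, \emph{Non-optimal levels of mod $l$ modular representations}, Invent. Math. 115 (1994).

\bibitem[DJR]{DJR} L. Dieulefait, J. Jim\'enez Urroz and K. Ribet, \emph{Modular forms with large coefficient fields via congruences}, arXiv:1111.5592.

\bibitem[Go]{Go} W. T. Gowers, \emph{Hypergraph regularity and the multidimensional Szemer\'edi theorem}, Ann. of Math. 166 (2007).

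\bibitem[HT]{HT} R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge University Press, 1988.

\bibitem[KLR]{KLR} C. Khare, M. Larsen and R. Ramakrishna, \emph{Constructing semisimple $p$-adic Galois representations with prescribed properties}, Amer. J. Math. 127 (2005).

\bibitem[KKMS]{KKMS} A. Kumar, M. Kumari, P. Moree and S. K. Singh, \emph{Ramanujan-style congruences for prime level}, arXiv:2111.15287.

\bibitem[LO]{LO} J. C. Lagarias and A. M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in Algebraic Number Fields, Academic Press, 1977.

\bibitem[LS]{LS} M. Lipnowski and G. J. Schaeffer, \emph{Detecting large simple rational Hecke modules for $\Gamma_0(N)$ via congruences}, arXiv:1610.09690.

\bibitem[Liu]{Liu} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem[Ma]{Ma} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977).

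\bibitem[MS]{MS} M. R. Murty and K. Sinha, \emph{Effective equidistribution of eigenvalues of Hecke operators}, J. Number Theory 129 (2009).

\bibitem[OAI]{OAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, September 2026, github.com/openai/math.

\bibitem[Ra]{Ra} R. Ramakrishna, \emph{Deforming Galois representations and the conjectures of Serre and Fontaine--Mazur}, Ann. of Math. 156 (2002).

\bibitem[Ri]{Ri} K. Ribet, \emph{On modular representations of $\mathrm{Gal}(\overline{\QQ}/\QQ)$ arising from modular forms}, Invent. Math. 100 (1990).

\bibitem[Roh]{Roh} D. Rohrlich, \emph{Galois conjugacy of unramified twists of Hecke characters}, Duke Math. J. 47 (1980).

\bibitem[Roy]{Roy} E. Royer, \emph{Facteurs $\QQ$-simples de $J_0(N)$ de grande dimension et de grand rang}, Bull. Soc. Math. France 128 (2000).

\bibitem[Sc]{Sc} A. Schinzel, \emph{Abelian binomials, power residues and exponential congruences}, Acta Arith. 32 (1977).

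\bibitem[Se68]{Se68} J.-P. Serre, \emph{Abelian $l$-adic Representations and Elliptic Curves}, Benjamin, 1968.

\bibitem[Se81]{Se81} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981).

\bibitem[Se97]{Se97} J.-P. Serre, \emph{R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$}, J. Amer. Math. Soc. 10 (1997).

\bibitem[Sm]{Sm} A. Smith, \emph{$2^\infty$-Selmer groups, $2^\infty$-class groups, and Goldfeld's conjecture}, arXiv:1702.02325.

\end{thebibliography}

\end{document}
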